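# A short proof of the relaxation limit for the pressureless Euler–Poisson equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang showed that entropy solutions of the damped, attractive, pressureless Euler–Poisson system on the line converge to a solution of the drift equation as the relaxation time $\tau$ tends to zero. We give a short, self-contained proof for the same data and the same class of solutions, without using a solution formula. One transported quantity gives Darcy's law up to an exponentially small error. A comparison argument then gives convergence at the optimal rate $O(\tau)$, uniformly in time. We also show that the pointwise convergence of velocities asserted in the original theorem can fail at atoms of the limit. We prove it away from the atoms, and prove two corrected forms that include them.

## 1. Introduction

### The problem

Let $\rho_0\ge0$ be a measure on $\mathbb R$ of finite mass $M>0$. Let $u_0\in L^\infty(\rho_0)$ have norm $U_0$. No moment of $\rho_0$ is assumed finite. To a measure $\rho$ of mass $M$ we associate its distribution function and its field,
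$$
m(x)=\rho((-\infty,x)),\qquad E(x)=\tfrac12\int\operatorname{sgn}(x-y)\,d\rho(y)=\tfrac12\big(m(x)+m(x+)-M\big),
$$
where $\operatorname{sgn}0=0$. Its *quantile function* is the nondecreasing, right-continuous map $X:(0,M)\to\mathbb R$ defined by
$$
X(w)<x\iff w<m(x).\tag{1}
$$
A subscript $t$ always denotes the value at time $t$, and a dot denotes $\partial_t$.

In slow time, the Euler–Poisson system with relaxation time $\tau$ is
$$
\partial_t\rho+\partial_x(\rho u)=0,\qquad \tau^2\big(\partial_t(\rho u)+\partial_x(\rho u^2)\big)=-(u+E)\rho,\qquad(\rho,u)|_{t=0}=(\rho_0,u_0/\tau).\tag{2}
$$
Its formal limit is the drift equation
$$
\partial_t\bar\rho+\partial_x(\bar\rho\bar u)=0,\qquad\bar u=-\bar E,\qquad\bar\rho|_{t=0}=\rho_0.\tag{3}
$$

We use the solution concepts of [T, Definitions 2.1, 2.2, 2.5], written in slow time. Weak convergence is tested against $C_c(\mathbb R)$. In a *weak solution* of (2) or (3):

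- the densities are nonnegative measures of mass at most $M$, and the velocity is bounded and measurable;
- the equations hold in distributions for $t>0$;
- $\rho_t$, and for (2) also $\rho_tu(\cdot,t)$, is weakly continuous on $[0,\infty)$ with the given initial value.

An *entropy solution* of (2) is a weak solution that also satisfies:

- **(O)** for a.e. $t>0$, $\;u(y,t)-u(x,t)\le(y-x)/t$ for all $x<y$;
- **(K)** $\rho_tu(\cdot,t)^2\rightharpoonup\rho_0(u_0/\tau)^2$ as $t\downarrow0$.

The main theorem of [T], Theorem 2.7, asserts that as $\tau\to0$,
$$
\rho^\tau\rightharpoonup\bar\rho,\qquad\text{and}\qquad u^\tau(x,t)\to\bar u(x,t)\quad\bar\rho\text{-a.e.}
$$
The second assertion needs a correction: **read literally, it is false in general at the atoms of $\bar\rho_t$**. Section 5 gives counterexamples. Parts (b) and (d) below prove all the rest of the theorem. Parts (c) and (e) are correct forms of the second assertion that include the atoms.

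### The result

Put
$$
r(t)=\Big(\frac{U_0}\tau+\frac M2\Big)e^{-t/\tau^2},\qquad\varepsilon=\int_0^\infty r(t)\,dt=\tau U_0+\frac{\tau^2M}2 .
$$
As $\tau\to0$ we have $\varepsilon\to0$, and $r(t)\to0$ for each $t>0$.

**Theorem 1.** *Let $(\rho^\tau,u^\tau)$ be any entropy solutions of (2), and let $\bar\rho$ be any weak solution of (3).*

**(a)** *For every $t>0$, $\;|u^\tau+E^\tau|\le r(t)$ holds $\rho^\tau_t$-a.e.*

**(b)** *For all $t\ge0$ and $w\in(0,M)$, $\;|X^\tau_t(w)-\bar X_t(w)|\le\varepsilon$. Equivalently,*
$$
\bar m(x-\varepsilon,t)\le m^\tau(x,t)\le\bar m(x+\varepsilon,t)\quad\text{for all }x,t.\tag{4}
$$
*For every $t>0$, $\rho^\tau_t\to\bar\rho_t$ and $\rho_t^\tau u^\tau\to\bar\rho_t\bar u$ against bounded continuous functions.*

**(c)** *For every $t>0$ and every $x\in\operatorname{supp}\bar\rho_t$,*
$$
\lim_{\tau\to0}\frac1{\rho^\tau_t(J)}\int_Ju^\tau\,d\rho^\tau_t=\bar u(x,t),\qquad J=[x-2\varepsilon,x+2\varepsilon).
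$$

*Moreover, along any sequence $\tau\to0$:*

**(d)** *For a.e. $t$, $\;u^\tau(x,t)\to\bar u(x,t)$ for $\bar\rho_t$-a.e. $x$ that is not an atom of $\bar\rho_t$.*

**(e)** *For all but countably many $t$, $\;u^\tau(X^\tau_t(w),t)\to\bar u(\bar X_t(w),t)$ for a.e. $w\in(0,M)$.*

The order $\tau$ in (b) is optimal. For $\rho_0=\delta_0$ and $u_0=1$ we have $\bar X_t=0$ and $X^\tau_t=\tau(1-e^{-t/\tau^2})$.

### Previous work

The only earlier proof I know of for this limit, in this class of solutions, is Tang's [T]. It builds an explicit solution from three generalized potentials and a case analysis of backward and forward generalized characteristics, following [ERS, HW]. It proves uniqueness with the help of results from [HW, WD], builds a second formula for (3), and passes to the limit in the minimizers. It states no rate. Large-friction limits for related nonlocal systems, under different hypotheses, appear in [C, DFI].

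The following ideas used below are due to others.

- Quantile coordinates and averaging over clusters come from the Lagrangian theory of sticky particles [NS, BGSW, CSW]. Carrillo and Galtung [CG] include damping. That theory assumes finite second moments. It selects solutions by a projection, a differential inclusion or a scalar conservation law, rather than by (O) and (K).
- That uniqueness of characteristics forces solutions of a continuity equation to be transported is classical; see [PR] and [AGS, Chapter 8].
- For pressureless flow without a Poisson force, uniqueness under Oleinik and energy conditions has recent Lagrangian proofs [HK, CHT, DMN]. Steps 2 and 3 in Section 3 follow the same plan: transport between positive times, then use the energy to reach time zero. Writing the velocity as a conditional expectation goes back to [D].
- The monotonicity used for (b) underlies the gradient flow theory of (3); see [BCDP].

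### What is new

The main contribution is the proof. The measure $e^{t/\tau^2}(u+E)\rho$ solves the same linear continuity equation as $\rho$, so force and damping disappear together. This gives (a) directly from the definition of an entropy solution, and everything else follows from (a). The argument needs no solution formula, uniqueness theorem, approximation scheme or compactness. **Sections 2 and 3 are the whole proof**, and they use only elementary measure theory.

The rate in (b) and the corrected velocity statements are not in [T]. Section 4, which Theorem 1 does not use, gives short proofs of existence, uniqueness and the solution formulas. Thus no result of [T] is assumed anywhere.

## 2. Quantiles are characteristics

Let $X$ be the quantile function of a measure $\rho$ of mass $M$. Write $X_\#h$ for the image under $X$ of the measure $h(w)\,dw$, so that $\rho=X_\#1$.

An atom $x$ of $\rho$ corresponds to an interval $(m(x),m(x+))$ on which $X$ is constant. We call such an interval a *cluster*. Let $Ph$ be obtained from $h$ by replacing it with its mean on each cluster. Off the clusters and their endpoints $X$ is one-to-one, so $P$ is the conditional expectation given $X$:
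$$
X_\#h=g\rho\iff g(X)=Ph\ \text{ a.e.}
$$
With $\omega(w)=w-M/2$, the definition of $E$ gives
$$
E(X(w))=\frac12\int_0^M\operatorname{sgn}\big(X(w)-X(z)\big)\,dz,\qquad E(X)=P\omega,\qquad E\rho=X_\#\omega.\tag{5}
$$

A *characteristic* of $u$ is a Lipschitz curve $\gamma$ with $\dot\gamma(t)=u(\gamma(t),t)$ for a.e. $t$.

**Lemma 2.** *Let $|u|\le U$. Let $\mu_t$ be a weakly continuous curve of nonnegative measures of bounded mass that solves*
$$
\partial_t\mu+\partial_x(u\mu)=0\tag{6}
$$
*on a time interval. Then its mass is constant, its quantile functions satisfy $|X_t-X_s|\le U|t-s|$, and $t\mapsto X_t(w)$ is a characteristic for a.e. $w$.*

*Proof.* Let $\varphi(x,t)$ be smooth and bounded, with bounded first derivatives. A cutoff in $x$ shows that $t\mapsto\int\varphi\,d\mu_t$ is Lipschitz, with derivative $\int(\partial_t\varphi+u\,\partial_x\varphi)\,d\mu_t$. Taking $\varphi=1$ gives conservation of mass.

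Next take $\varphi=\phi(x\mp Ut)$, with $\phi$ nonincreasing and approximating the indicator of an open half-line. This shows that $m(x+Ut,t)$ is nondecreasing in $t$ and $m(x-Ut,t)$ is nonincreasing in $t$. By (1), $|X_t-X_s|\le U|t-s|$.

By Fubini's theorem, for a.e. $t$ the derivative $\dot X_t(w)$ exists for a.e. $w$. Differentiate $\int\phi(X_t)\,dw=\int\phi\,d\mu_t$, with $\phi'$ in a countable, uniformly dense subset of $C_c^\infty(\mathbb R)$. For a.e. $t$ we get $(X_t)_\#\dot X_t=u\mu_t$, that is, $P_t\dot X_t=u(X_t,t)$.

Finally, let $z<w$ lie in one cluster at time $t$. The nonnegative function $s\mapsto X_s(w)-X_s(z)$ vanishes at $s=t$, so $\dot X_t(w)=\dot X_t(z)$ whenever both exist. Hence $P_t\dot X_t=\dot X_t$. ∎

## 3. Proof of Theorem 1

### Proof of (a)

Fix $\tau$ and drop it from the notation. Put $V_t=u(X_t,t)$ and $V_0=u_0(X_0)/\tau$. By (5),
$$
\sigma_t:=e^{t/\tau^2}(u+E)\rho_t=(X_t)_\#\big[e^{t/\tau^2}(V_t+\omega)\big].
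$$

*Step 1: $\sigma$ solves (6).* For $\varphi\in C_c^\infty(\mathbb R\times(0,\infty))$, (5) and Lemma 2 give
$$
\iint(\partial_t\varphi+u\,\partial_x\varphi)\,E\,d\rho_t\,dt=\iint\frac d{dt}\big[\varphi(X_t(w),t)\big]\,\omega(w)\,dt\,dw=0.
$$
So $E\rho$ solves (6). It is weakly continuous because it equals $(X_t)_\#\omega$. Adding the momentum equation, we obtain
$$
\partial_t\big((u+E)\rho\big)+\partial_x\big(u(u+E)\rho\big)=-\tau^{-2}(u+E)\rho .
$$
Hence $\sigma$ is a weakly continuous solution of (6).

*Step 2: $\sigma$ is transported.* Fix $0<s<t$. By (O), any two characteristics on $[s,t]$ satisfy $\frac d{d\theta}|\gamma_1-\gamma_2|\le|\gamma_1-\gamma_2|/\theta$ for a.e. $\theta$. Therefore
$$
|\gamma_1(t)-\gamma_2(t)|\le\frac ts\,|\gamma_1(s)-\gamma_2(s)|.\tag{7}
$$
So $\gamma(s)\mapsto\gamma(t)$ is a well-defined Lipschitz map on a subset of $\mathbb R$. Extend it to a Lipschitz map $T:\mathbb R\to\mathbb R$.

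By Lemma 2, $X_t=T(X_s)$ a.e., and every curve $\mu$ as in that lemma satisfies $\mu_t=T_\#\mu_s$. Apply this to $\rho$ and to $\sigma+C\rho$, where $C$ is so large that $\sigma+C\rho\ge0$ on $[s,t]$. Subtracting gives $\sigma_t=T_\#\sigma_s$, that is,
$$
\sigma_t=(X_t)_\#\big[e^{s/\tau^2}(V_s+\omega)\big].\tag{8}
$$

*Step 3: $V_s\to V_0$ in $L^2(0,M)$ as $s\downarrow0$.* Since $X_s\to X_0$ uniformly, the measures $\rho_s$ are tight as $s\downarrow0$. As $u$ is bounded, (K) gives $\|V_s\|_2\to\|V_0\|_2$. For $\phi\in C_c(\mathbb R)$, expand the square and use the weak continuity of $\rho$ and $\rho u$:
$$
\|V_s-\phi(X_s)\|_2^2=\int(u-\phi)^2\,d\rho_s\longrightarrow\|V_0-\phi(X_0)\|_2^2 .
$$
Also $\phi(X_s)\to\phi(X_0)$ uniformly, so $\limsup_{s\downarrow0}\|V_s-V_0\|_2\le2\|V_0-\phi(X_0)\|_2$. The right side can be made arbitrarily small, because $C_c(\mathbb R)$ is dense in $L^2(\rho_0)$.

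Letting $s\downarrow0$ in (8) now gives the exact identity
$$
(u+E)\rho_t=e^{-t/\tau^2}\,(X_t)_\#(V_0+\omega)\qquad\text{for every }t>0.\tag{9}
$$
Since $|V_0+\omega|\le U_0/\tau+M/2$, this proves (a). ∎

### Proof of (b)

By Lemma 2 and (a), for a.e. $(t,w)$,
$$
|\dot X^\tau+E^\tau(X^\tau)|\le r,\qquad\dot{\bar X}=-\bar E(\bar X).\tag{10}
$$
Let $D_t=X^\tau_t-\bar X_t-\int_0^tr$ and $S_t=\{w:D_t(w)>0\}$. By (10) and (5), for a.e. $t$,
$$
\frac d{dt}\int_0^M(D_t)_+\,dw\le-\frac12\int_{S_t}\int_0^M\Big[\operatorname{sgn}\big(X^\tau_t(w)-X^\tau_t(z)\big)-\operatorname{sgn}\big(\bar X_t(w)-\bar X_t(z)\big)\Big]dz\,dw .
$$
The part with $z\in S_t$ vanishes by antisymmetry. If $w\in S_t$ and $z\notin S_t$, then $X^\tau_t(w)-X^\tau_t(z)>\bar X_t(w)-\bar X_t(z)$, so the bracket is nonnegative. The right side is therefore at most $0$.

Since $D_0=0$, we get $X^\tau_t-\bar X_t\le\varepsilon$ for a.e. $w$, and for every $w$ by right-continuity. Exchanging $X^\tau$ and $\bar X$ gives the opposite bound. By (1), this is (4).

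For bounded continuous $\phi$, dominated convergence gives $\int\phi(X^\tau_t)\,dw\to\int\phi(\bar X_t)\,dw$. This is the convergence of the densities. By (a) and (5),
$$
\int\phi\,u^\tau d\rho^\tau_t=-\int\phi(X^\tau_t)\,\omega\,dw+O(r(t))\longrightarrow-\int\phi(\bar X_t)\,\omega\,dw=\int\phi\,\bar u\,d\bar\rho_t.\qquad∎
$$

### Proof of (c)

By (4), $\rho^\tau_t(J)\ge\bar\rho_t([x-\varepsilon,x+\varepsilon))>0$. By (5), the $\rho^\tau_t$-mean of $E^\tau$ over $J$ is the mean of $\omega$ over the interval $(X_t^\tau)^{-1}(J)$, namely
$$
\tfrac12\big(m^\tau(x-2\varepsilon,t)+m^\tau(x+2\varepsilon,t)-M\big).
$$
By (4), this tends to $\frac12(\bar m(x,t)+\bar m(x+,t)-M)=-\bar u(x,t)$. Now apply (a). ∎

### Proof of (d)

Fix any $t$ at which the inequality in (O) holds for every $\tau$ in the sequence. Let $x\in\operatorname{supp}\bar\rho_t$ be neither an atom nor one of the countably many endpoints of the components of $\mathbb R\setminus\operatorname{supp}\bar\rho_t$. This covers $\bar\rho_t$-almost every non-atom.

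For $\eta>0$, the interval $(x-\eta,x)$ has positive $\bar\rho_t$-mass. By (b), it has positive $\rho^\tau_t$-mass for small $\tau$, so it contains a point $y$ at which the bound (a) holds. By (O) and (4),
$$
u^\tau(x,t)\le-E^\tau(y,t)+r(t)+\frac\eta t\le\frac M2-\bar m(x-\eta-\varepsilon,t)+r(t)+\frac\eta t .
$$
Let $\tau\to0$ and then $\eta\to0$. This gives $\limsup u^\tau(x,t)\le M/2-\bar m(x,t)$. The same argument on $(x,x+\eta)$ gives $\liminf u^\tau(x,t)\ge M/2-\bar m(x+,t)$. Both bounds equal $\bar u(x,t)$, since $x$ is not an atom. ∎

### Proof of (e)

Take labels $z<w$ whose paths are characteristics satisfying (10) for a.e. time and every $\tau$ in the sequence. Almost all pairs qualify. Put $d^\tau(t)=X^\tau_t(w)-X^\tau_t(z)$, and define $\bar d$ likewise. We claim that $\operatorname{sgn}d^\tau(t)\to\operatorname{sgn}\bar d(t)$ unless $t$ is the first zero of $\bar d$.

If $\bar d(t)>0$, this follows from (b). Suppose instead that $\bar d(t)=\bar d(s)=0$ for some $s<t$, and that $d^\tau(t)>0$. By (7), $d^\tau>0$ on $(s,t]$. At those times
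$$
E^\tau(X^\tau(w))-E^\tau(X^\tau(z))\ge\tfrac12\,\rho^\tau\big([X^\tau(z),X^\tau(w)]\big)\ge\tfrac12(w-z).
$$
Since $d^\tau(s)\le2\varepsilon$, integrating (10) gives $0<d^\tau(t)\le4\varepsilon-\frac12(t-s)(w-z)$. This is impossible for small $\tau$, which proves the claim.

For different $t$, the sets of pairs $(z,w)$ whose first zero is $t$ are disjoint. So all but countably many of them are null. At any $t>0$ whose set is null, (5) and dominated convergence give $E^\tau(X_t^\tau(w),t)\to\bar E(\bar X_t(w),t)$ for a.e. $w$. Now apply (a). ∎

This completes the proof of Theorem 1.

## 4. Existence, uniqueness and the solution formulas

This section shows that the solutions in Theorem 1 exist and are those of [T]. Let $a(t)=\tau^2(1-e^{-t/\tau^2})$, and define the collision-free motion
$$
Y_t=X_0+aV_0-(t-a)\,\omega\quad\text{for (2)},\qquad Y_t=X_0-t\omega\quad\text{for (3)}.
$$
Put
$$
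F(w;x,t)=\int_{M/2}^w\big(Y_t(z)-x\big)\,dz,\qquad0\le w\le M.
$$
Since $Y_t$ is a nondecreasing function plus a bounded one, $F(\cdot\,;x,t)$ is continuous from $[0,M]$ to $(-\infty,\infty]$. So it has a smallest minimizer.

**Theorem 3.** *Problem (2) has exactly one entropy solution, with $u$ determined $\rho_t$-a.e. Problem (3) has exactly one weak solution. In both cases $m(x,t)$ is the smallest minimizer of $F(\cdot\,;x,t)$.*

The substitution $w=m_0(y)$ turns $F$ into the generalized potentials of [T], up to a term independent of $y$. For $t>0$ no minimizer lies inside a cluster of $\rho_0$, since $F$ is strictly concave there. So these are Tang's formulas for the densities.

For (2) we use the following identities. Here $\lambda=\dot a/a$, and $0<\lambda\le1/t$ because $a$ is increasing and concave with $a(0)=0$:
$$
\dot Y=e^{-t/\tau^2}(V_0+\omega)-\omega=\lambda Y-Z,\qquad Z_t:=\lambda X_0+(1-t\lambda)\,\omega.\tag{11}
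$$
The function $Z_t$ is nondecreasing in $w$.

### Existence

Let $m(x,t)$ be the smallest minimizer, $\nu(x,t)$ the minimum, and $U=\|\dot Y\|_\infty$. Lowering the integrand of $F$ can only move the smallest minimizer to the right. Hence $m$ is nondecreasing in $x$, and
$$
m(x-U|t-s|,s)\le m(x,t)\le m(x+U|t-s|,s).
$$
It is left-continuous in $x$ because limits of minimizers are minimizers, and $m(\cdot,0)=m_0$ by (1). So $\rho_t=\partial_xm(\cdot,t)$ is a weakly continuous curve of measures of mass $M$ starting at $\rho_0$. Let $X_t$ be its quantile function.

The function $\nu$ is Lipschitz. It lies below $F(w;\cdot,\cdot)$, with equality at $(x,t)$ when $w=m(x,t)$. So wherever $\nu$ is differentiable,
$$
\partial_x\nu=\frac M2-m,\qquad\partial_t\nu=\int_{M/2}^m\dot Y_t\,dw .
$$
By (1), $\partial_x\int_{M/2}^mh\,dw=(X_t)_\#h$. Equating the mixed distributional derivatives of $\nu$, as in [HW, T], gives
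$$
\partial_tm+(X_t)_\#\dot Y_t=0.\tag{12}
$$
For (3) we have $\dot Y=-\omega$, so (12) and (5) show that $\rho$ is a weak solution.

For (2), differentiate the identity $\int_{M/2}^mY_t\,dw=\nu+x(m-M/2)$ in $x$. This gives $(X_t)_\#Y_t=x\rho_t$, that is, $P_tY_t=X_t$. By (11), $P_t\dot Y_t=\lambda X_t-P_tZ_t$. Accordingly, define the Borel function
$$
u(x,t)=\lambda x-\big(\text{mean of }Z_t\text{ over }[m(x,t),m(x+,t)]\big),\quad\text{truncated to }[-U,U].
$$
The mean over a single point is the value there, or the one-sided limit at $0$ or $M$.

The mean is nondecreasing in $x$, and truncation is nondecreasing and $1$-Lipschitz. So (O) holds for every $t>0$. Since $|P_t\dot Y_t|\le U$, we have $V_t:=u(X_t,t)=P_t\dot Y_t$ a.e. Thus $\rho_tu=(X_t)_\#\dot Y_t$. This measure is weakly continuous with the correct initial value, and (12) gives the mass equation.

Lemma 2 now gives $\dot X=V$. Since $\tau^2\ddot Y=-(\dot Y+\omega)$, for $\phi\in C_c^\infty(\mathbb R)$ we get
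$$
\frac d{dt}\int\phi\,u\,d\rho_t=\frac d{dt}\int\phi(X_t)\dot Y_t\,dw=\int\phi'u^2\,d\rho_t-\frac1{\tau^2}\int\phi\,(u+E)\,d\rho_t .
$$
This is the momentum equation.

Finally, $\|V_t\|_2\le\|\dot Y_t\|_2\to\|V_0\|_2$ as $t\downarrow0$. This upper bound on the energy is all that Step 3 needs. So $V_t\to V_0$ in $L^2$, and (K) follows.

### Uniqueness

For (3), apply the proof of (b) to two weak solutions, with $r=0$.

For (2), take any entropy solution. By (9) and (11), $V_s=P_s\dot Y_s$ for all $s>0$. For $0<s<t$, Step 2 shows that $X_t$ is a function of $X_s$, so $P_t(\dot Y_s-V_s)=0$. Integrating in $s$ gives
$$
P_t(Y_t-X_t)=0.\tag{13}
$$
Hence $\dot X=\lambda X-PZ$, and (11) yields
$$
\partial_t\,\frac{Y_t-X_t}{a}=\frac{P_tZ_t-Z_t}{a}.
$$
The function $P_tZ_t-Z_t$ vanishes off the clusters and has integral zero over each cluster. Its integral over an initial part of a cluster is nonnegative, because $Z_t$ is nondecreasing. So, for each $w$, the function $G_t(w)=\int_0^w(Y_t-X_t)\,dz$ has the property that $G_t(w)/a(t)$ is nondecreasing in $t$.

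As $t\downarrow0$, Step 3 gives $\|Y_t-X_t\|_2\le\int_0^t\|\dot Y_s-V_s\|_2\,ds=o(t)$, while $a(t)\sim t$. Therefore $G_t\ge0$. Also $G_t(m(x,t))=0$, by (13) and (1). Now write
$$
F(w;x,t)=\int_{M/2}^w(X_t-x)\,dz+G_t(w)-G_t(M/2).
$$
By (1), $m(x,t)$ is the smallest minimizer of the first term, and it also minimizes $G_t$. So it is the smallest minimizer of $F$. This determines $\rho_t$, and (9) then determines $u$ $\rho_t$-a.e. ∎

## 5. The pointwise limit can fail at atoms

Take first $\rho_0=\delta_0$ and $u_0=1$. Then $\bar\rho_t=\delta_0$ and $\bar u(0,t)=0$. For fixed $t>0$ and small $\tau$, the second case of the velocity formula in [T, Theorem 2.3] applies at $x=0$. It gives
$$
u^\tau(0,t)=-\tau^{-1}e^{-t/\tau^2}+\tfrac12\big(1-e^{-t/\tau^2}\big)\longrightarrow\tfrac12\ne\bar u(0,t).
$$
In this example $x=0$ lies in the vacuum of $\rho^\tau_t$. The next example shows that no other admissible choice of the velocity repairs the statement.

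**Proposition 4.** *Let $\rho_0=\delta_0+\mathbf 1_{[-1,1]}\,dx$ and $u_0=1$. For any entropy solutions of (2), any sequence $\tau\to0$, and a.e. $t\in(0,2/3)$,*
$$
\bar\rho_t(\{0\})\ge1,\qquad\bar u(0,t)=0,\qquad\liminf_{\tau\to0}u^\tau(0,t)\ge\tfrac12 .
$$

*Proof.* Direct substitution shows that, for $t<2/3$, the solution of (3) is
$$
\bar\rho_t=\frac{\delta_0+\mathbf 1_{\{|x|\le1-3t/2\}}\,dx}{1-t},\qquad\bar u(x,t)=-\frac{x+\frac12\operatorname{sgn}x}{1-t}\quad\text{on }\operatorname{supp}\bar\rho_t .
$$
Since $V_0=1/\tau$ is constant, Theorem 3 shows that $\rho^\tau_t$ is $\bar\rho_{t-a(t)}$ translated to the right by $h=a(t)/\tau\in(0,\tau)$. So the interval $(0,h)$ has positive $\rho^\tau_t$-mass, and $-E^\tau\ge\frac12$ on it. Choose $y\in(0,h)$ at which the bound (a) holds. By (O),
$$
u^\tau(0,t)\ge u^\tau(y,t)-\frac yt\ge\frac12-r(t)-\frac\tau t.\qquad∎
$$

The step that fails in [T] is in the last display of its Section 5. There the limit $\tau\to0$ is interchanged with the shrinking of an averaging interval to the point $x$. Theorem 1(c) shows that the conclusion is correct, at every point of the support, when the interval shrinks at the rate $\varepsilon$.
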